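\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{retheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{Short proofs of Fourier growth bounds\\ for structured $\F_2$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\l{}asiok, Ivanov, Jin, Lee, Servedio and Viola bounded the level-$k$ Fourier norm $L_{1,k}$ of symmetric and of read-$\Delta$ polynomials over $\F_2$. We give new proofs of both bounds. Each proof takes less than a page and uses no outside result.
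\begin{itemize}
\item A symmetric polynomial $p$ of degree $d$ satisfies $L_{1,k}(p)\le \Pr[p=1]\cdot(2ed)^k$. The proof is a reflection of a random walk.
\item A read-$\Delta$ polynomial $p$ of degree $d$ satisfies $L_{1,k}(p)\le \Pr[p=1]\cdot(e\Delta d)^k$. The proof is a single random restriction. The original bound was $\Pr[p=1]\cdot O(k)^k(\Delta d)^{10k}$.
\end{itemize}
For completeness we also show that the first bound is tight up to the constant in the base, and we condense the proof of the same authors' composition theorem.
\end{abstract}

\section{Introduction}

\subsection{Background: Fourier growth of $\F_2$-polynomials}

This paper concerns the following measure of the Fourier spectrum.

\begin{definition}[Level-$k$ Fourier norm]
For a function $f$ on $\zo^n$, let $L_{1,k}(f):=\sum_{|S|=k}|\widehat f(S)|$.
\end{definition}

A bound of the form $L_{1,k}\le a\cdot b^k$ is called a \emph{Fourier growth} bound \cite{RSV}. For classes closed under restrictions, such bounds yield pseudorandom generators \cite{CHHL}. With this application in mind, Chattopadhyay, Hatami, Lovett and Tal \cite{CHLT} conjectured that $\F_2$-polynomials of degree $d$ have $L_{1,2}=O(d^2)$.

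B\l{}asiok, Ivanov, Jin, Lee, Servedio and Viola \cite{BIJLSV} proposed the extension $L_{1,k}=O(d)^k$ and studied it on two classes. A polynomial is \emph{symmetric} if its value is determined by the Hamming weight of the input. It is \emph{read-$\Delta$} if no variable lies in more than $\Delta$ of its monomials. Their main upper bounds, for $p$ of degree $d$, are
\begin{align}
L_{1,k}(p)&\le \Pr[p=1]\cdot O(d)^k &&\text{if $p$ is symmetric,}\label{eq:old-sym}\\
L_{1,k}(p)&\le \Pr[p=1]\cdot O(k)^k(\Delta d)^{10k} &&\text{if $p$ is read-$\Delta$.}\label{eq:old-read}
\end{align}
The factor $\Pr[p=1]$ is an essential part of both statements, because their composition theorem requires it.

\subsection{Motivation for this work: the known proofs}

\paragraph{Symmetric polynomials.}
The proof of \eqref{eq:old-sym} in \cite{BIJLSV} treats two ranges of $k$ separately. One needs estimates of trigonometric sums. The other needs estimates of Kravchuk polynomials and of binomial moments along arithmetic progressions.

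The simplest earlier proof that we know is due to Lee, Pyne and Vadhan \cite{LPV}. They show that a read-once regular branching program $f$ of width $w$ has $L_{1,k}(f)\le\Pr[f=1](w-1)^k$, and a symmetric polynomial has such a program with $w\le 2d$. Like the earlier bound of \cite{RSV}, this is proved by induction on $k$. The inductive step rests on a refinement of the weight lemma of \cite{BRRY}, a potential function argument over the layers of the program.

\paragraph{Read-$\Delta$ polynomials.}
We know of no proof of \eqref{eq:old-read} other than the original one. It sorts the variables by the least degree of a monomial containing them, bounds each Fourier coefficient through two successive decompositions of the polynomial, and then counts sets according to how they cluster. A separate reduction supplies the factor $\Pr[p=1]$.

\subsection{Our results: short proofs of the Fourier bounds}

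We prove both bounds directly, for all values of the parameters at once. In each proof the factor $\Pr[p=1]$ requires no extra step. Throughout, $d,\Delta,k$ are positive integers.

\subsubsection{Symmetric $\F_2$-polynomials}

\begin{theorem}\label{thm:sym}
Every symmetric $\F_2$-polynomial $p$ of degree at most $d$ satisfies
\[L_{1,k}(p)\le\Pr[p=1]\cdot(2ed)^k .\]
\end{theorem}

This is \eqref{eq:old-sym} with an explicit constant. The proof has no case analysis and no potential function, and its only analytic estimate is $k!\ge(k/e)^k$. The theorem of \cite{LPV} remains more general, and it gives the smaller base $2d-1$.

It is also shown in \cite{BIJLSV} that \eqref{eq:old-sym} is tight for constant $k$. A different example gives this conclusion for all $k$.

\begin{proposition}\label{prop:lb}
For all $d\ge3$ and $k\ge1$, some symmetric $\F_2$-polynomial $p$ of degree at most $d$ has $L_{1,k}(p)\ge\frac14(d/32)^k$.
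\end{proposition}

\subsubsection{Read-$\Delta$ $\F_2$-polynomials}

\begin{theorem}\label{thm:read}
Every read-$\Delta$ $\F_2$-polynomial $p$ of degree at most $d$ satisfies
\[L_{1,k}(p)\le\Pr[p=1]\cdot(e\Delta d)^k .\]
\end{theorem}

Compared with \eqref{eq:old-read}, the factor $k^k$ is gone and the exponent falls from $10k$ to $k$. In particular, the conjectured bound $O(d)^k$ holds for every constant $\Delta$. The case $\Delta=1$ is due to Lee \cite{Lee}.

The bound $O(k)^{11k}(\Delta\log n)^{10k}$ of \cite{BIJLSV} for unrestricted degree improves as well.

\begin{corollary}\label{cor:read}
Every read-$\Delta$ $\F_2$-polynomial $p$ in $n\ge2$ variables, of any degree, satisfies $L_{1,k}(p)\le O(\Delta^2\log n)^k$.
\end{corollary}

\subsubsection{The composition theorem}

The remaining structural result of \cite{BIJLSV} transfers bounds of this kind to compositions on disjoint sets of variables. Section~\ref{sec:comp} states it and gives a short proof. That proof is a condensed form of the original, and we claim no new idea for it.

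\subsection{An application of our results}

Suppose that a class of Boolean functions of $n$ bits is closed under restrictions and has $L_{1,k}\le ab^k$ for all $k$. By \cite{CHHL}, an explicit generator $\varepsilon$-fools the class with seed length $O(b^2\log(n/\varepsilon)(\log\log n+\log(a/\varepsilon)))$. For read-$\Delta$ polynomials of any degree, Corollary~\ref{cor:read} therefore gives seed length
\[
O\bigl(\Delta^4\log^2 n\cdot\log(n/\varepsilon)\cdot(\log\log n+\log(1/\varepsilon))\bigr).
\]
This recovers the $\mathrm{poly}(\Delta,\log n,\log(1/\varepsilon))$ seed length obtained in \cite{BIJLSV}.

\subsection{Related work}

Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola \cite{CHLLTV} recently proved exponentially small correlation bounds between low-degree polynomials and XORs of majorities. As a consequence they obtain generators for all low-degree polynomials and all sparse polynomials, which include the read-$\Delta$ ones. They also show that $f=(-1)^p$ has $|\sum_{|S|=k}\widehat f(S)|\le O(d)^k$ for every $p$ of degree $d$. For symmetric $p$ the left side equals $L_{1,k}(f)$, so their work gives another, much deeper, route to the growth rate in \eqref{eq:old-sym}. When the coefficients have mixed signs, as they may for read-$\Delta$ polynomials, this sum does not directly control $L_{1,k}$.

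For quadratic $p$, Becker, Slote, Volberg and Zhang \cite{BSVZ} prove $L_{1,k}((-1)^p)\le(1+\sqrt2)^k$ with no structural assumption.

\section{Our techniques}

\subsection{Symmetric polynomials (Theorem~\ref{thm:sym}, Section~\ref{sec:sym})}

Like \cite{BIJLSV}, we begin from the fact that $p$ sees the Hamming weight only modulo some $m\le2d$ \cite{BGL}. Read a block of input bits as a $\pm1$ walk, and reflect the walk up to its last visit to a multiple of $m$. This does not change $p$. Hence only the displacement after that visit can correlate with $p$, and this displacement is smaller than $m$. Doing the same in $k$ disjoint blocks bounds a coefficient at level $k$.

The reflection is a variant of the classical reflection principle \cite[Chapter III]{Feller}. Relating level $k$ to a product over $k$ blocks is also a familiar device; compare \cite{CHLLTV}.

\subsection{Read-$\Delta$ polynomials (Theorem~\ref{thm:read}, Section~\ref{sec:read})}

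We use the graph from \cite{BIJLSV} that joins two variables when they share a monomial. Once the variables outside a set $I$ are fixed, $(-1)^p$ factors over the connected components of $I$. We keep only the coefficients indexed by \emph{unions of whole components}. Their absolute values add up to at most $1$, however large the components are. For a suitable random $I$, each set of size $k$ is such a union with probability at least $(e\Delta d)^{-k}$.

Random restrictions have been used to bound Fourier growth since Mansour \cite{Man}. Keeping only unions of components is what lets us avoid any further analysis of the restricted function.

\section{Preliminaries}

\noindent\textbf{Notation.}
The Hamming weight of a binary string $x$ is $|x|$. Inputs are uniformly distributed. We put $\chi_S(x):=(-1)^{\sum_{i\in S}x_i}$ and $\widehat f(S):=\E[f\chi_S]$. Polynomials over $\F_2$ are multilinear, and inside an expectation they are read as real functions with values in $\zo$. If $f=(-1)^p=1-2p$, then
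\begin{equation}\label{eq:convert}
L_{1,k}(f)=2L_{1,k}(p)\quad(k\ge1),\qquad 1-|\widehat f(\emptyset)|\le 2\Pr[p=1].
\end{equation}
We may assume $k\le n$, since higher levels are empty. By independence, Fourier coefficients multiply when functions of disjoint sets of variables are multiplied.

\section{$L_{1,k}$ bounds for symmetric polynomials}\label{sec:sym}

\begin{retheorem}[Restatement of Theorem~\ref{thm:sym}]
If $p$ is symmetric of degree at most $d$, then $L_{1,k}(p)\le\Pr[p=1]\cdot(2ed)^k$.
\end{retheorem}

\paragraph{Proof idea.}
For a binary string $y$ of any length, let $W(y):=\sum_i(-1)^{y_i}$. By symmetry $L_{1,1}(p)=|\E[pW]|$, so the case $k=1$ would be immediate if $|W|$ were always $O(d)$. The next lemma lets us replace $W$ by a function with this property.

\subsection{Proof of Theorem~\ref{thm:sym}}

\begin{lemma}[Reflection]\label{lem:reflect}
For all $m,r\ge1$ there is a function $B\colon\zo^r\to(-m,m)$ such that $\E[gW]=\E[gB]$ whenever $g\colon\zo^r\to\mathbb R$ is a function of $|y|\bmod m$.
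\end{lemma}

We first deduce the theorem. Let $m$ be the power of two with $d<m\le2d$. Since $p$ is symmetric, $p(x)\equiv\sum_{j\le d}c_j\binom{|x|}{j}\pmod 2$ for some bits $c_j$. The identity $(1+t)^{w+m}=(1+t)^w(1+t^m)$ in $\F_2[t]$ gives $\binom{w+m}{j}\equiv\binom wj\pmod2$ for $j<m$. So $p$ is a function of $|x|\bmod m$.

Split $x$ into $k$ blocks $x^1,\dots,x^k$, where $x^j$ consists of the bits in positions $j,j+k,j+2k,\dots$. Block $j$ has $n_j\ge(n-j+1)/k$ bits, so
\[
N:=n_1\cdots n_k\ \ge\ \frac{k!}{k^k}\binom nk\ \ge\ e^{-k}\binom nk .
\]
The product $W(x^1)\cdots W(x^k)$ expands into $N$ characters of level $k$, and every level-$k$ coefficient of $p$ equals $\widehat p([k])$. Let $B_j$ be the function given by Lemma~\ref{lem:reflect} for $r=n_j$. Then
\[
N\cdot\widehat p([k])
=\E\Bigl[p(x)\prod_{j=1}^kW(x^j)\Bigr]
=\E\Bigl[p(x)\prod_{j=1}^kB_j(x^j)\Bigr].
\]
For the second equality, replace the factors one at a time. When all blocks except $x^j$ are fixed, the product of $p$ and the other $k-1$ factors is a function of $|x^j|\bmod m$, so the lemma applies.

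The right side has absolute value at most $\Pr[p=1]\cdot m^k$. Therefore
\[
L_{1,k}(p)=\binom nk|\widehat p([k])|\le e^kN|\widehat p([k])|\le\Pr[p=1]\cdot(em)^k ,
\]
and $m\le 2d$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:reflect}}

Given $y\in\zo^r$, let $W_t:=\sum_{i\le t}(-1)^{y_i}$ for $0\le t\le r$. Let $\tau$ be the last $t$ for which $m$ divides $W_t$; it exists because $W_0=0$. Define $B(y):=W_r-W_\tau$. After time $\tau$ the walk takes unit steps and never reaches $W_\tau\pm m$, so $|B(y)|<m$.

Let $y'$ be $y$ with its first $\tau$ bits complemented. The walk of $y'$ is at $-W_t$ for $t\le\tau$ and at $W_t-2W_\tau$ for $t\ge\tau$. It thus visits multiples of $m$ at the same times as the walk of $y$, and has the same $\tau$. So $y\mapsto y'$ is an involution that negates $W_\tau$. It preserves $g$, because $|y'|=|y|+W_\tau\equiv|y|\pmod m$. Hence $\E[g\cdot(W-B)]=\E[gW_\tau]=0$. \qed

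\subsection{Proof of Proposition~\ref{prop:lb}}

We use a standard computation with roots of unity, which also appears in \cite{BIJLSV}. Let $m$ be the largest power of two with $m\le d+1$, so that $m\ge4$ and $m>d/2$. Put $n:=km^2/16$ and $\zeta:=e^{2\pi i/m}$. The function $\phi(x):=\zeta^{|x|}=\prod_j\bigl(\frac{1+\zeta}2+\frac{1-\zeta}2(-1)^{x_j}\bigr)$ has
\[
L_{1,k}(\phi)=\binom nk\sin^k\frac\pi m\,\cos^{n-k}\frac\pi m
\ge\Bigl(\frac{m^2}{16}\cdot\frac2m\cdot\frac12\Bigr)^k=\Bigl(\frac m{16}\Bigr)^k .
\]
Here we used $\binom nk\ge(n/k)^k$, $\sin\frac\pi m\ge\frac2m$, and $(\cos\frac\pi m)^{m^2/16}\ge(1-\frac{\pi^2}{2m^2})^{m^2/16}\ge1-\frac{\pi^2}{32}>\frac12$.

The real and imaginary parts of $\phi$ are convex combinations of $\pmo$-valued functions of $|x|\bmod m$. So one such function, say $(-1)^p$, has $L_{1,k}\ge\frac12(m/16)^k$. By \eqref{eq:convert}, $L_{1,k}(p)\ge\frac14(d/32)^k$. Finally, the matrix $\bigl(\binom wj\bigr)_{0\le w,j<m}$ is unitriangular, so the $m$-periodic functions $\binom wj\bmod2$ with $j<m$ span all $m$-periodic functions over $\F_2$. Thus $p$ has degree at most $m-1\le d$. \qed

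\section{$L_{1,k}$ bounds for read-$\Delta$ polynomials}\label{sec:read}

\begin{retheorem}[Sharper version of Theorem~\ref{thm:read}]
If $p$ is read-$\Delta$ of degree at most $d$, then $f=(-1)^p$ satisfies
\begin{equation}\label{eq:all-levels}
\sum_{S\subseteq[n]}(e\Delta d)^{-|S|}\,|\widehat f(S)|\le1 .
\end{equation}
In particular, $L_{1,k}(p)\le\Pr[p=1]\cdot(e\Delta d)^k$.
\end{retheorem}

\paragraph{Proof idea.}
We attach to each $I\subseteq[n]$ a family of coefficients of total absolute value at most $1$. Averaging these inequalities over $I$ gives \eqref{eq:all-levels}.

\subsection{Proof of Theorem~\ref{thm:read}}

Let $G$ be the graph on $[n]$ with an edge $\{i,j\}$ whenever $i\ne j$ and some monomial of $p$ contains both $x_i$ and $x_j$. Put $D:=\Delta d$. Each vertex has at most $\Delta(d-1)\le D-1$ neighbors.

Say that $S$ is \emph{isolated in $I$} if $S\subseteq I$ and no edge joins $S$ to $I\setminus S$. Equivalently, $S$ is a union, possibly empty, of connected components of the induced graph $G[I]$.

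\begin{lemma}[Isolated sets]\label{lem:isolated}
For every $I\subseteq[n]$, we have $\sum_{S\text{ isolated in }I}|\widehat f(S)|\le1$.
\end{lemma}

Again we first deduce the theorem. Place each $i\in[n]$ in $I$ independently with probability $1/D$. A set $S$ is isolated in $I$ exactly when $I$ contains $S$ and misses the neighbors of $S$ that lie outside $S$. There are at most $(D-1)|S|$ of these, so (with $0^0=1$)
\[
\Pr[S\text{ is isolated in }I]\ge\Bigl(\frac1D\Bigl(1-\frac1D\Bigr)^{D-1}\Bigr)^{|S|}\ge(eD)^{-|S|}.
\]
Taking the expectation over $I$ in Lemma~\ref{lem:isolated} proves \eqref{eq:all-levels}. Keeping only the terms with $S=\emptyset$ or $|S|=k$ gives $L_{1,k}(f)\le(1-|\widehat f(\emptyset)|)(eD)^k$. By \eqref{eq:convert}, $L_{1,k}(p)\le\Pr[p=1]\cdot(eD)^k$. \qed

\subsection{Proof of Lemma~\ref{lem:isolated}}

For any function $g$ with values in $[-1,1]$ and any nonempty set $C$,
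\begin{equation}\label{eq:two}
|\widehat g(\emptyset)|+|\widehat g(C)|=\max_{\pm}\bigl|\E[g\cdot(1\pm\chi_C)]\bigr|\le1,
\end{equation}
because $1\pm\chi_C$ is nonnegative and has mean $1$.

Let $C_1,\dots,C_r$ be the components of $G[I]$. Let $f_z$ be $f$ with the variables outside $I$ fixed to $z$. The variables of a monomial are pairwise adjacent, so each monomial meets at most one component. Hence $f_z=\pm g_1\cdots g_r$, where $g_j$ is a $\pmo$-valued function of the variables in $C_j$. By \eqref{eq:two},
\[
\sum_{S\text{ isolated in }I}|\widehat{f_z}(S)|=\prod_{j=1}^r\bigl(|\widehat{g_j}(\emptyset)|+|\widehat{g_j}(C_j)|\bigr)\le1 .
\]
The isolated sets do not depend on $z$, and $\widehat f(S)=\E_z[\widehat{f_z}(S)]$ for $S\subseteq I$. The triangle inequality now gives the lemma. \qed

\medskip
The same proof gives \eqref{eq:all-levels} for any product of $[-1,1]$-valued factors, provided each factor reads at most $d$ variables and each variable is read by at most $\Delta$ factors. For $\Delta=1$ this recovers the $O(d)^k$ bound for product tests from \cite{Lee}, without the level-$k$ inequalities used there.

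\subsection{Proof of Corollary~\ref{cor:read}}

Put $t:=\lceil\log_{4/3}(2n)\rceil$, $d:=\Delta t$ and $\rho:=1/(e\Delta d)$. The norm $\|g\|:=\sum_S\rho^{|S|}|\widehat g(S)|$ is multiplicative on functions of disjoint variables, and $\|x_i\|=(1+\rho)/2\le3/4$.

Write $p=q+M_1+\dots+M_s$, where the $M_j$ are the monomials of degree above $d$. Then $s\le\Delta n/d\le n$. For $J\subseteq[s]$, let $U_J$ be the set of variables occurring in some $M_j$ with $j\in J$. Since $p$ is read-$\Delta$, we have $|U_J|\ge d|J|/\Delta=t|J|$. Let $q_J$ be $q$ with these variables set to $1$. Over the reals,
\[
(-1)^p=(-1)^q\prod_{j=1}^s(1-2M_j)=\sum_{J\subseteq[s]}(-2)^{|J|}\,(-1)^{q_J}\prod_{i\in U_J}x_i .
\]
Each $q_J$ is read-$\Delta$ of degree at most $d$, so $\|(-1)^{q_J}\|\le1$ by \eqref{eq:all-levels}. Therefore
\[
\|(-1)^p\|\le\sum_{J\subseteq[s]}\bigl(2\cdot(3/4)^t\bigr)^{|J|}\le(1+1/n)^n\le e ,
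\]
and $L_{1,k}(p)\le e\rho^{-k}=O(\Delta^2\log n)^k$. \qed

\section{$L_{1,k}$ bounds for disjoint compositions}\label{sec:comp}

In this section inputs and outputs lie in $\pmo$, and each function is identified with its multilinear extension. Write $\mu(f):=(1-|\E f|)/2$ for the probability of the less likely output. We state the composition theorem in the sharper of its two forms.

\begin{theorem}[{\cite[Section 6]{BIJLSV}}]
Let $\mathcal F$ and $\mathcal G$ be classes of $\pmo$-valued functions, with $\mathcal F$ closed under restrictions. Assume that for all $f\in\mathcal F$, $g\in\mathcal G$ and $1\le k\le K$,
\[
L_{1,k}(f)\le\mu(f)\,a_\out b_\out^k\qquad\text{and}\qquad L_{1,k}(g)\le\mu(g)\,a_\inn b_\inn^k .
\]
Let $h=f(g_1,\dots,g_m)$, where $f\in\mathcal F$ and the $g_i\in\mathcal G$ read disjoint sets of variables. Then, with $\gamma:=a_\inn b_\out/2$,
\[
L_{1,K}(h)\le\mu(h)\,a_\out\,b_\inn^K\,\gamma(1+\gamma)^{K-1}.
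\]
\end{theorem}

\paragraph{Proof idea.}
We use the same random restriction as \cite{BIJLSV}, who took it from \cite{CHHL}. Centering the inner functions first removes the need to compute derivatives or individual coefficients of $h$.

\begin{proof}
Let $\beta_i:=\E g_i$ and $u_i:=(g_i-\beta_i)/(1-|\beta_i|)$, with $u_i:=0$ if $g_i$ is constant. Then $\E u_i=0$, and $L_{1,k}(u_i)\le(a_\inn/2)b_\inn^k$ for $1\le k\le K$. Let $R$ independently fix input $i$ of $f$ to $\sgn\beta_i$ with probability $|\beta_i|$. Since $g_i=|\beta_i|\sgn\beta_i+(1-|\beta_i|)u_i$ and $f$ is multilinear,
\begin{equation}\label{eq:comp}
h=\E_R\bigl[f_R(u_1,\dots,u_m)\bigr]=\E_R\sum_{J\subseteq[m]}\widehat{f_R}(J)\prod_{i\in J}u_i .
\end{equation}
Taking means gives $\E h=\E_R[\widehat{f_R}(\emptyset)]$, and so $\E_R[\mu(f_R)]\le\mu(h)$.

The $u_i$ have mean zero and disjoint variables. Hence $L_{1,K}(\prod_{i\in J}u_i)$ is the sum of $\prod_{i\in J}L_{1,w_i}(u_i)$ over all positive integers $(w_i)_{i\in J}$ with sum $K$. There are $\binom{K-1}{k-1}$ such tuples if $|J|=k\in[K]$, and none otherwise. So \eqref{eq:comp} yields
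\[
L_{1,K}(h)\le\sum_{k=1}^K\E_R[L_{1,k}(f_R)]\binom{K-1}{k-1}\Bigl(\frac{a_\inn}2\Bigr)^kb_\inn^K
\le\mu(h)\,a_\out\,b_\inn^K\sum_{k=1}^K\binom{K-1}{k-1}\gamma^k .
\]
The last sum equals $\gamma(1+\gamma)^{K-1}$.
\end{proof}

\end{document}
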